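# Elliptic problems with rough data in spaces of generalized smoothness: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anop, Denk and Murach proved that a regular elliptic problem with rough boundary data is Fredholm in generalized Sobolev spaces, provided the smoothness $\eta$ of the right-hand side is built in a particular way from the smoothness $\varphi$ of the solution. We determine all pairs $(\varphi,\eta)$ for which the conclusion holds. The answer is a single Hardy-type condition. We also solve the same problem for Besov and Triebel–Lizorkin spaces of O-regularly varying smoothness with $1<p<\infty$, and for elliptic boundary conditions that need not be normal and may have any order.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$. Consider the problem
$$Au=f\ \text{ in }\Omega,\qquad B_ju=g_j\ \text{ on }\Gamma,\quad j=1,\dots,m.$$
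Here $A$ is a properly elliptic differential operator of order $2m$ on $\overline\Omega$. The differential boundary operators $B=(B_1,\dots,B_m)$ have orders $m_j\geq0$ and satisfy the Lopatinskii condition. All coefficients are smooth. Put $\mu=\max m_j$. The problem is *regular* if, in addition, $B$ is normal and $\mu<2m$.

The class OR consists of the Borel functions $\omega:[1,\infty)\to(0,\infty)$ with $\omega(\lambda t)\asymp\omega(t)$ uniformly for $t\ge1$ and $1\le\lambda\le2$. We write $\sigma_0(\omega)\le\sigma_1(\omega)$ for the Matuszewska indices and put $\rho(t)=t$. The space $H^\omega$ is the Hilbert space with Fourier weight $\omega(\langle\xi\rangle)$. The space
$$H^\alpha_{A,\eta}(\Omega)=\{u\in H^\alpha(\Omega):Au\in H^\eta(\Omega)\}$$
carries the graph norm. Call $(\varphi,\eta)\in\mathrm{OR}^2$ *admissible* if $B$ extends from $C^\infty(\overline\Omega)$ so that
$$(A,B):H^{\varphi\rho^{2m}}_{A,\eta}(\Omega)\to H^\eta(\Omega)\oplus\bigoplus_{j=1}^mH^{\varphi\rho^{2m-m_j-1/2}}(\Gamma)$$
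is bounded and Fredholm.

### Known results

Graph spaces were used systematically by Lions and Magenes [LM]; see [MM] for later developments. The main theorem of Anop, Denk and Murach [ADM, §4] concerns regular problems and $\sigma_0(\varphi)\le-1/2$. It states that $(\varphi,\eta)$ is admissible for
$$\eta(t)=\begin{cases}t^\lambda,&\sigma_1(\varphi)<-1/2,\\ t^{(1-\vartheta)s_1}\varphi(t^\vartheta),&\sigma_1(\varphi)\ge-1/2,\end{cases}\tag{1.1}$$
and hence for every larger $\eta$. Here $\lambda>-1/2$. In the second case $s_0<\sigma_0(\varphi)$, $s_1>\sigma_1(\varphi)$, $\lambda\le s_1$, and $\vartheta=(s_1-\lambda)/(s_1-s_0)$.

Later work goes in several directions.

- Anop, Chepurukhina and Murach [ACM] treat, in the same Hilbert scale, boundary conditions of arbitrary order with additional unknowns.
- Chepurukhina and Murach [CM] treat general elliptic problems in graph spaces over Besov, Nikolskii and Triebel–Lizorkin spaces of power smoothness, including quasi-Banach ones.
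- Denk, Ploß, Rau and Seiler [DPRS] treat rough boundary data in $L_p$-Sobolev spaces.
- Anop and Murach [AM] treat $L_p$-Sobolev spaces with a slowly varying refinement, for orders above $\mu+1/p$. This is the usual threshold for power smoothness [Gr, J1].

These works give sufficient conditions. To our knowledge, the admissible pairs have not been characterized, even in the Hilbert case.

### New results

Put $\lambda_*=\mu+\frac12-2m$.

**Theorem A.** *Let the problem be regular and let $\varphi,\eta\in\mathrm{OR}$.*

**(a)** *The pair $(\varphi,\eta)$ is admissible if and only if*
$$\sup_{t\ge1}\ \frac{\varphi^2(t)}{t^{2\lambda_*}}\int_t^\infty\frac{\tau^{2\lambda_*}}{\eta^2(\tau)}\,\frac{d\tau}{\tau}<\infty.\tag{1.2}$$
*In that case $C^\infty(\overline\Omega)$ is dense in the graph space, and the kernel, solvability conditions and index are those of the smooth problem.*

**(b)** *Fix $\eta$ for which the integral in (1.2) converges, and put*
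$$\varphi_\eta(t)=t^{\lambda_*}\Big(\int_t^\infty\tau^{2\lambda_*-1}\eta^{-2}(\tau)\,d\tau\Big)^{-1/2}.$$
*Then $(\varphi_\eta,\eta)$ is admissible. This regularity is optimal even for zero boundary data: if all $u\in H^{\varphi_\eta\rho^{2m}}_{A,\eta}(\Omega)$ with $Bu=0$ lie in $H^{\varphi\rho^{2m}}(\Omega)$, then $\varphi\lesssim\varphi_\eta$.*

**(c)** *Fix $\varphi$. If $\sigma_0(\varphi)>\lambda_*$, the largest admissible space $H^\eta(\Omega)$ is $H^\varphi(\Omega)$. If $\sigma_0(\varphi)\le\lambda_*$, every admissible space $H^\eta(\Omega)$ is strictly contained in another one.*

Condition (1.2) holds whenever $\varphi\lesssim\eta$ and $\sigma_0(\eta)>\lambda_*$. The functions (1.1) satisfy $\sigma_0(\eta)>-1/2\ge\lambda_*$ and $\varphi\lesssim\eta\rho^{-\delta}$ for some $\delta>0$. Thus Theorem A contains the theorem of [ADM], and shows that in each of its instances $\eta$ can be lowered by a power.

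Theorem A also covers the limiting case $\sigma_0(\eta)\le\lambda_*$. For example, for every $\varphi$ and every $\delta>0$ one may take
$$\eta(t)=t^{\lambda_*}\log^{1/2+\delta}(et)\sup_{1\le\tau\le t}\tau^{-\lambda_*}\varphi(\tau).$$
By part (c), no formula for $\eta$ can be optimal when $\sigma_0(\varphi)\le\lambda_*$.

Theorem A follows from the general criterion, Theorem B below. That criterion also settles the endpoint cases for classical spaces (Corollary C). We use the same exponent $p\in(1,\infty)$ for $u$ and $f$, and do not treat the quasi-Banach range of [CM].

## 2. The general criterion

Fix $1<p<\infty$. Let $\phi_0$ be smooth, equal to $1$ for $|\xi|\le5/4$ and to $0$ for $|\xi|\ge3/2$. For $k\geq1$ put $\phi_k(\xi)=\phi_0(2^{-k}\xi)-\phi_0(2^{1-k}\xi)$. Let $\Delta_k$ be the Fourier multiplier with symbol $\phi_k$. For $\omega\in\mathrm{OR}$, the spaces $B^\omega_{p,q}$ and $F^\omega_{p,q}$ on Euclidean space have the norms
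$$\|(\omega(2^k)\Delta_ku)_{k\ge0}\|_{\ell_q(L_p)}\qquad\text{and}\qquad\|(\omega(2^k)\Delta_ku)_{k\ge0}\|_{L_p(\ell_q)}.$$
We allow $1\le q\le\infty$ for $B$ and $1\le q<\infty$ for $F$. The spaces are defined on $\Omega$ by restriction and on $\Gamma$ by charts. A numerical superscript $\sigma$ means $\omega=\rho^\sigma$. Note that $B^\omega_{2,2}=H^\omega$.

Let $E,\tilde E\in\{B,F\}$ and $\alpha,\eta\in\mathrm{OR}$. Put $\beta=\eta\rho^{2m}$ and
$$X=E^\alpha_{p,q}(\Omega),\qquad Y=\tilde E^\eta_{p,r}(\Omega),\qquad W=\tilde E^\beta_{p,r}(\Omega).$$
Let $q^*=q$ if $E=B$ and $q^*=p$ if $E=F$. Define $r^*$ from $\tilde E$ and $r$ in the same way. Put
$$D=D(X,Y)=\{u\in X:Au\in Y\},\qquad \partial X=\bigoplus_{j=1}^mB^{\alpha\rho^{-m_j-1/p}}_{p,q^*}(\Gamma),$$
with the graph norm on $D$. Call $(X,Y)$ *admissible* if $B$ extends from $C^\infty(\overline\Omega)$ to a bounded operator $D\to\partial X$ such that $(A,B):D\to Y\oplus\partial X$ is Fredholm.

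Near $\Gamma$ we use collar coordinates $(x',t)$ with $|t|<2\varepsilon\le1$, where $t$ is the signed distance to $\Gamma$, positive in $\Omega$. Put $\gamma_iu=\partial_t^iu|_{t=0}$. Then
$$B_j=\sum_{i=0}^{m_j}T_{ji}\gamma_i$$
with differential operators $T_{ji}$ on $\Gamma$. If $T_{ji}\neq0$, let $d_{ji}\le m_j-i$ be its exact order, and put
$$a_k=\alpha(2^k)\,2^{k(d_{ji}-m_j-1/p)},\qquad b_k=\beta(2^k)\,2^{-k(i+1/p)}.\tag{2.1}$$
With a prime denoting the conjugate exponent, define
$$s=\max(p,2),\qquad \frac1\kappa=\Big(\frac1{q^*}-\frac1s\Big)_+,\qquad\frac1\theta=\Big(\frac1{q^*}-\frac1{r^*}\Big)_+,$$
$$U_N=\|(a_k)_{0\le k\le N}\|_{\ell_\kappa},\qquad V_N=\|(1/b_l)_{l\ge N}\|_{\ell_{(r^*)'}}.$$
**Condition $(H_{ji})$** requires that $V_0<\infty$ and
$$\sup_NU_NV_N<\infty\quad\text{if }r^*\le q^*,\qquad\qquad\sum_{N\ge0}U_N^\theta\,(V_N^\theta-V_{N+1}^\theta)<\infty\quad\text{if }r^*>q^*.$$

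Let $\mathcal N$ be the kernel of the smooth problem
$$(A,B):C^\infty(\overline\Omega)\to C^\infty(\overline\Omega)\times C^\infty(\Gamma)^m,\tag{2.2}$$
and let $\mathcal C$ be a complement of its range.

**Theorem B.** *The pair $(X,Y)$ is admissible if and only if $W\hookrightarrow X$ and $(H_{ji})$ holds whenever $T_{ji}\ne0$. The extensions of $B$ can be chosen consistently for all admissible pairs, with the following properties.*

1. *The kernel of $(A,B)$ is $\mathcal N$, and $\mathcal C$ is a complement of its range.*
2. *If $q,r<\infty$, then $C^\infty(\overline\Omega)$ is dense in $D$, so the extension is unique. In general it is the restriction of the extension for a larger admissible pair with finite $q,r$.*
3. *If $(X_0,Y_0)$ is also admissible, $u\in D(X_0,Y_0)$ and $(Au,Bu)\in Y\oplus\partial X$, then $u\in X$.*
4. *The functionals that annihilate the range of (2.2) extend continuously to $Y\oplus\partial X$, and their common kernel is the range of $(A,B)$.*

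*If $B$ is normal, all the conditions $(H_{ji})$ follow from the one with $i=m_j=\mu$. The embedding $W\hookrightarrow X$ follows from the conditions $(H_{ji})$ if $E=\tilde E=B$, or if $E=\tilde E=F$ and $r\le q$.*

For a regular problem, the functionals in item 4 are $(f,v)_\Omega+\sum_j(g_j,C_j^+v)_\Gamma$. Here the $C_j^+$ come from Green's formula, and $v$ runs through the kernel of the formally adjoint problem [LM, Chapter 2].

## 3. Preliminaries

We use the standard properties of the classical spaces $E^\sigma_{p,q}$ [T]. These include the trace theorem for large $\sigma$, the boundedness of smooth multipliers, coordinate changes and pseudodifferential operators, and the embedding
$$L_p\hookrightarrow B^0_{p,s},\qquad s=\max(p,2).\tag{3.1}$$
We also use Rychkov's extension operator $\operatorname{Ext}$, which is bounded $E^\sigma_{p,q}(\Omega)\to E^\sigma_{p,q}(\mathbb R^n)$ for all parameters at once [R]. Write $\mathcal S'(\Omega)=\bigcup_\sigma H^\sigma(\Omega)$. An operator is *smoothing* if it maps every Sobolev space continuously into $C^\infty(\overline\Omega)$ or $C^\infty(\Gamma)^m$.

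From elliptic boundary theory we need two facts [BdM, Gr, J1].

- **(E1)** The operator (2.2) has finite-dimensional kernel and closed range of finite codimension.
- **(E2)** There is a linear map $K:\mathcal D'(\Gamma)^m\to\mathcal S'(\Omega)$, the Poisson part of a parametrix, that is bounded $\partial E^\sigma_{p,q}(\Omega)\to E^\sigma_{p,q}(\Omega)$ for every real $\sigma$ and all $p,q$ as above. The operator $AK$ is smoothing, and $BK=I+S_1$ on smooth data, with $S_1$ smoothing.

The next lemma transfers all these bounds to generalized smoothness. It is an interpolation statement of Gustavsson–Peetre type [GP]. By a *scale* we mean a family $\mathcal E(\omega)=E^{\omega\rho^c}_{p,q}(G)$ with $E,q,c,G$ fixed, where $G$ is a Euclidean space, $\Omega$, or $\Gamma$.

**Lemma 1.** *Let $\mathcal E,\mathcal E'$ be scales and let $\sigma'<\sigma_0(\omega)\le\sigma_1(\omega)<\sigma''$. If a linear map $T$ is bounded $\mathcal E(\rho^\sigma)\to\mathcal E'(\rho^\sigma)$ for $\sigma=\sigma',\sigma''$, then it is bounded $\mathcal E(\omega)\to\mathcal E'(\omega)$.*

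*Proof.* First let both scales be Euclidean. The map $u\mapsto(\Delta_ku)$ is an isometry into a weighted space $\ell_q(L_p)$ or $L_p(\ell_q)$. It has the bounded left inverse $(f_k)\mapsto\sum\tilde\Delta_kf_k$, where $\tilde\Delta_k=\Delta_{k-1}+\Delta_k+\Delta_{k+1}$ and $\Delta_{-1}=0$. For $L_p(\ell_q)$, the convolution bound needed here follows from the maximal theorem when $q=\infty$, by duality when $q=1$, and by interpolation in between. So we may assume that $T$ acts between the weighted sequence spaces.

Let $T_{kl}$ be its matrix entries. For finitely supported $f$ and $e\in\mathbb Z$, put $(T_ef)_k=T_{k,k-e}f_{k-e}$. With $(\mathcal U_yf)_k=\exp(\mathrm iky)f_k$ we have, coordinatewise,
$$T_ef=\frac1{2\pi}\int_0^{2\pi}\exp(-\mathrm iey)\,\mathcal U_yT\mathcal U_{-y}f\,dy.$$
Hence the $T_e$ are uniformly bounded for the weights $\rho^{\sigma'}$ and $\rho^{\sigma''}$. Since $T_e$ has only one nonzero diagonal, scalar weights can be moved through it. Its norm for the weight $\omega$ is therefore at most
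$$C\,2^{-e\sigma}\sup_{l,\,l+e\ge0}\frac{\omega(2^{l+e})}{\omega(2^l)},\qquad\sigma\in\{\sigma',\sigma''\}.$$
Take $\sigma=\sigma''$ for $e\ge0$ and $\sigma=\sigma'$ for $e<0$. This gives the bound $C2^{-\delta|e|}$ with $\delta>0$, and we sum over $e$. For general $f$, the truncations converge for the weight $\rho^{\sigma'}$, and Fatou's lemma applies.

The classical spaces on $\Omega$ and $\Gamma$ are retracts of finite products of Euclidean spaces, by fixed maps $J,P$ with $PJ=I$. These are extension and restriction for $\Omega$, and localization and gluing for $\Gamma$. By the Euclidean case, $JP$ is bounded for every weight in OR. For $\Omega$ the map $P$ is a quotient map, and for $\Gamma$ the map $J$ is an isometry. So both maps are bounded for every weight, and the general case follows. ∎

Extend $A$ elliptically to a neighbourhood of $\overline\Omega$, and let $Q$ be a properly supported parametrix there. Put $Rf=(Q\zeta\operatorname{Ext}f)|_\Omega$, where $\zeta$ is a cutoff equal to $1$ near $\overline\Omega$. Then $AR=I+S$ with $S$ smoothing. As in [LM, Chapter 1, §14.3] and [CM], we use the splitting
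$$u=RAu+\Pi u,\qquad\Pi=I-RA,\qquad A\Pi=-SA.\tag{3.2}$$
By Lemma 1, the following operators are bounded for all $X$ and $Y$:
$$A:W\to Y,\qquad R:Y\to W,\qquad\Pi:X\to D,\qquad K:\partial X\to D.\tag{3.3}$$
They all map smooth functions to smooth functions.

We need two estimates on the disjoint strips $\Sigma_k=\mathbb R^{n-1}\times(2^{-k-1},2^{-k}]$. The use of disjoint sets for traces of $F$-spaces is due to Frazier and Jawerth [FJ]. Let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\mathbb R^n$.

If $|G(x)|\le2^{kn}(1+2^k|x|)^{-n-1}$, then $|(G*f)(x',0)|\lesssim\mathcal Mf(x',t)$ on $\Sigma_k$. Hence
$$2^{-k/p}\|(G*f)(\cdot,0)\|_{L_p}\lesssim\|\mathcal Mf\|_{L_p(\Sigma_k)}.\tag{3.4}$$
Also, uniformly in $e\in\mathbb Z$,
$$\big\|\big(\omega(2^l)\|\mathcal M\Delta_lv\|_{L_p(\Sigma_{l+e})}\big)_{l\ge0}\big\|_{\ell_{q^*}}\lesssim\|v\|_{E^\omega_{p,q}(\mathbb R^n)}.\tag{3.5}$$
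For $E=B$ this is the maximal theorem. For $E=F$, disjointness of the strips bounds the left side by $\|\mathcal M(\sup_l\omega(2^l)|\Delta_lv|)\|_{L_p}$, and the maximal theorem applies again.

Below, $\Phi_k=2^{kn}\Phi(2^k\cdot)$, and $\Delta_k'$ denotes the dyadic blocks on $\mathbb R^{n-1}$.

## 4. A Hardy inequality for triangular arrays

**Lemma 2.** *Condition $(H_{ji})$ holds if and only if*
$$\Big\|\Big(a_k\sum_{l\ge k}x_{kl}\Big)_k\Big\|_{\ell_{q^*}}\le C\,\|(b_lH_l)_l\|_{\ell_{r^*}},\qquad H_l:=\|(x_{kl})_{0\le k\le l}\|_{\ell_s},\tag{4.1}$$
*for all finitely supported arrays $x_{kl}\ge0$, $0\le k\le l$.*

The proof uses the blocking technique for Hardy inequalities [GE]. The case $r^*\le q^*$ is a variant of Muckenhoupt's criterion [Mu].

*Proof.* Write $q,r$ for $q^*,r^*$. By Hölder's inequality and its converse,
$$U_N=\max\{\|(a_k\xi_k)\|_{\ell_q}:\ \xi\ge0,\ \operatorname{supp}\xi\subset[0,N],\ \|\xi\|_{\ell_s}=1\}.\tag{4.2}$$

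Let $r=1$. By the triangle inequality, (4.1) holds if and only if it holds for arrays with a single nonzero column. This means $\sup_lU_l/b_l<\infty$. Since $U_l$ is nondecreasing, this supremum equals $\sup_NU_NV_N$.

Now let $r>1$. Arrays supported in the row $k=0$ show that (4.1) forces $V_0<\infty$, so we assume this. Then $V_N\downarrow0$. The finite intervals
$$I_\nu=\{N:2^{-\nu-1}<V_N\le2^{-\nu}\},\qquad\nu\in\mathbb Z,$$
partition the nonnegative integers. For each nonempty $I_\nu$ put
$$N_\nu=\max I_\nu,\qquad z_\nu=2^{-\nu}U_{N_\nu},\qquad J_\nu=\{l\ge N_\nu:V_l>2^{-\nu-2}\}\subset I_\nu\cup I_{\nu+1}.$$
We show that both $(H_{ji})$ and (4.1) are equivalent to $z\in\ell_\theta$.

*Condition $(H_{ji})$ is equivalent to $z\in\ell_\theta$.* This is clear for $\theta=\infty$. For $\theta<\infty$, telescoping shows that the part of the series in $(H_{ji})$ over $I_\nu$ is at most $z_\nu^\theta$. The part over $J_\nu$ is at least $(2^{-\theta}-4^{-\theta})z_\nu^\theta$. Each index lies in at most two of the sets $J_\nu$.

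*If $z\in\ell_\theta$, then (4.1) holds.* Put $y_\nu=\|(b_lH_l)_{l\in I_\nu}\|_{\ell_r}$. By (4.2) and Hölder's inequality,
$$\Big\|\Big(a_k\sum_{l\ge k}x_{kl}\Big)_{k\in I_\nu}\Big\|_{\ell_q}\le U_{N_\nu}\sum_{\nu'\ge\nu}\sum_{l\in I_{\nu'}}H_l\le z_\nu\sum_{\nu'\ge\nu}2^{\nu-\nu'}y_{\nu'}.$$
By the inequalities of Hölder and Young, the $\ell_q$ norm in $\nu$ is at most $2\|z\|_{\ell_\theta}\|y\|_{\ell_r}$.

*If (4.1) holds, then $z\in\ell_\theta$.* Let $\xi^\nu$ be a maximizer in (4.2) for $N=N_\nu$. We have
$$\|(1/b_l)_{l\in J_\nu}\|_{\ell_{r'}}\ge2^{-\nu-1}-2^{-\nu-2}=2^{-\nu-2}.$$
So there is $c^\nu\ge0$, supported in $J_\nu$, with $\|(b_lc^\nu_l)\|_{\ell_r}=1$ and $\sum_lc_l^\nu\ge2^{-\nu-2}$. For finitely supported $t_\nu\ge0$, put
$$x_{kl}=\sum_\nu t_\nu\,\xi_k^\nu\, c_l^\nu.$$
Separating even and odd $\nu$, we see that the right side of (4.1) is at most $2C\|t\|_{\ell_r}$. Nonnegative sequences $v^\nu$ satisfy $\|\sum_\nu v^\nu\|_{\ell_q}\ge\|(\|v^\nu\|_{\ell_q})_\nu\|_{\ell_q}$. Hence the left side of (4.1) is at least $\frac14\|(t_\nu z_\nu)\|_{\ell_q}$. Thus $z$ is a multiplier from $\ell_r$ to $\ell_q$, which means $z\in\ell_\theta$. ∎

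By monotone convergence, (4.1) extends to all nonnegative triangular arrays.

## 5. Boundary operators on $W$

Traces in limiting cases have a long history. See [H, §2.2] for $p=2$, the work of Gol'dman and Kalyabin surveyed in [KL], and [J2]. For logarithmic smoothness and the role of (3.1), see [CD, DT]. We need the following two-weight statement.

**Proposition 3.** *The estimate*
$$\|Bu\|_{\partial X}\le C\|u\|_W,\qquad u\in C^\infty(\overline\Omega),\tag{5.1}$$
*holds if and only if $(H_{ji})$ holds whenever $T_{ji}\ne0$. In that case $B$ has a bounded extension $B^\flat:W\to\partial X$, given by a formula that does not depend on the spaces.*

*Proof of sufficiency.* Fix $j,i$ with $T_{ji}\ne0$. For $v\in\tilde E^\beta_{p,r}(\mathbb R^n)$ put $h_l=(\partial_t^i\Delta_lv)(\cdot,0)$. We have $\partial_t^i\Delta_lv=2^{li}\Phi_l*\Delta_lv$ with a fixed Schwartz function $\Phi$. So (3.4) and (3.5) give
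$$\|(b_l\|h_l\|_{L_p})_l\|_{\ell_{r^*}}\lesssim\|v\|_{\tilde E^\beta_{p,r}}.$$
Since $V_0<\infty$, the series $h=\sum_lh_l$ converges in $L_p$. If $v$ is smooth with compact support, then $h=\gamma_iv$.

The spectrum of $h_l$ lies in $|\xi'|\le\frac32 2^l$, so $\Delta'_kh_l=0$ for $k>l+1$. Apply (4.1) to the array $x_{k,l+1}=\|\Delta'_kh_l\|_{L_p}$. By (3.1), $H_{l+1}\lesssim\|h_l\|_{L_p}$. Since $b_{l+1}\asymp b_l$, we obtain
$$\|(a_k\|\Delta_k'h\|_{L_p})_k\|_{\ell_{q^*}}\lesssim\|v\|_{\tilde E^\beta_{p,r}}.$$
For $w\in W$, apply this to the localizations of $\operatorname{Ext}w$ in collar charts, using cutoffs independent of $t$ near $t=0$. This extends $\gamma_i$ to a bounded operator
$$W\to B^{\alpha\rho^{d_{ji}-m_j-1/p}}_{p,q^*}(\Gamma).$$
Composing with $T_{ji}$ and summing over $i$ gives $B_j^\flat$.

*Proof of necessity.* Assume (5.1), and fix $T=T_{ji}\ne0$ of order $d$. We prove (4.1).

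**Step 1: test functions on the boundary.** The principal symbol of $T$ is nonzero somewhere. So we can choose a chart containing the closed unit ball of $\mathbb R^{n-1}$ such that the coefficient $c(x')$ of $\partial_1^d$ in $T$ has no zeros on that ball. Choose smooth functions $\chi_k$ supported in the ball with
$$\|\chi_k\|_{L_p}=1,\qquad\|\partial^\nu\chi_k\|_{L_p}\le C_\nu(k+1)^{2|\nu|}.$$
If $p\le2$, take all $\chi_k$ equal. If $p>2$, take rescaled copies of one function, supported in pairwise disjoint balls of radii $c_0(k+1)^{-2}$.

Put $e_k=\chi_k\exp(\mathrm i2^kx_1)$. Then
$$\Big\|\partial^\nu\sum_{k\le l}y_ke_k\Big\|_{L_p}\le C_\nu2^{l|\nu|}\|y\|_{\ell_s}.\tag{5.2}$$
For $p>2$ this follows from disjointness of the supports. For $p\le2$ it follows from Hölder's inequality and the orthogonality of the exponentials on $(-\pi,\pi)$.

We claim that there is $k_0$ such that, with $\omega=\alpha\rho^{-m_j-1/p}$,
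$$\Big\|T\sum_{k\ge k_0}y_ke_k\Big\|_{B^\omega_{p,q^*}}\gtrsim\|(a_ky_k)_{k\ge k_0}\|_{\ell_{q^*}}\tag{5.3}$$
for all finitely supported $y\ge0$. Write $Te_k=2^{kd}g_k\exp(\mathrm i2^kx_1)$. By Leibniz's rule,
$$\|g_k-\mathrm i^dc\chi_k\|_{L_p}\lesssim2^{-k}(k+1)^{2d},\qquad\|\partial^\nu g_k\|_{L_p}\le C_\nu(k+1)^{2|\nu|+2d}.$$
Let $g_k'$ be obtained from $g_k$ by the Fourier multiplier $\phi_0(2^{4-k}\xi')$. The derivatives of $g_k$ grow only polynomially in $k$. Hence every derivative of $g_k-g'_k$ is $O(2^{-kL})$ in $L_p$, for every $L$. It follows that
$$Te_k=2^{kd}f_k+r_k,\qquad f_k=g_k'\exp(\mathrm i2^kx_1),\qquad\|r_k\|_{B^\omega_{p,q^*}}\lesssim2^{-k}a_k,$$
and that $\|f_k\|_{L_p}\ge c_1>0$ for large $k$.

The spectrum of $f_k$ lies in $\frac78 2^k\le|\xi'|\le\frac98 2^k$, so $\Delta'_{k'}f_k=\delta_{kk'}f_k$. The left side of (5.3) is therefore at least
$$c_1\|(a_ky_k)_{k\ge k_0}\|_{\ell_{q^*}}-C\sum_{k\ge k_0}2^{-k}a_ky_k.$$
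This proves (5.3) for large $k_0$.

**Step 2: lifting.** Let $(x_{kl})$ be an array as in Lemma 2 that vanishes for $k<k_0$. Put $h_l=\sum_{k\le l}x_{kl}e_k$. Fix an even $L$ so large that
$$\beta(2^k)2^{-(L-2)|k-l|}\lesssim2^{-|k-l|}\beta(2^l)\qquad(k,l\geq0).$$
Let $\Theta\in C_0^\infty(-\varepsilon,\varepsilon)$ equal $t^{i+L}/(i+L)!$ near $0$. Define
$$u=\sum_lu_l,\qquad u_l(x',t)=2^{-li}\,\Theta^{(L)}(2^lt)\,h_l(x').$$
This function is smooth, and near $t=0$ it equals $\frac{t^i}{i!}\sum_lh_l$. Hence
$$B_ju=T\sum_k\Big(\sum_{l\ge k}x_{kl}\Big)e_k.\tag{5.4}$$
We claim that
$$\|u\|_{\tilde E^\beta_{p,r}(\mathbb R^n)}\lesssim\|(b_lH_l)\|_{\ell_{r^*}}.\tag{5.5}$$

If $k\le l$, move the $L$ derivatives from $\Theta^{(L)}$ to the kernel of $\Delta_k$. If $k>l$, write $\phi_k=|\xi|^L(|\xi|^{-L}\phi_k)$ and let $|\xi|^L$ act on $u_l$ as a differential operator. In both cases
$$\Delta_ku_l=2^{-L|k-l|}\,\Phi_k*v,$$
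where $\Phi$ belongs to a fixed finite set of Schwartz functions and $v$ is supported in $|t|\le2^{-l}$. By (5.2), $\|v(\cdot,t)\|_{L_p}\lesssim2^{-li}H_l$. Considering $|t|\le2^{1-l}$ and $|t|>2^{1-l}$ separately, we get
$$\int_{|\tau|\le2^{-l}}2^k(1+2^k|t-\tau|)^{-3}d\tau\lesssim2^{2|k-l|}(1+2^l|t|)^{-2}.$$
Minkowski's inequality now gives
$$\beta(2^k)\|\Delta_ku(\cdot,t)\|_{L_p(\mathbb R^{n-1})}\lesssim\sum_l2^{-|k-l|}b_lH_l\,w_l(t),\qquad w_l(t)=\frac{2^{l/p}}{(1+2^l|t|)^2}.$$

If $\tilde E=B$, take the $L_p$ norm in $t$ and then the $\ell_r$ norm in $k$. Since $\|w_l\|_{L_p}$ does not depend on $l$, this gives (5.5).

If $\tilde E=F$, sum over $k$ and use Minkowski's inequality in $x'$:
$$\|u\|_{F^\beta_{p,r}}\le\|u\|_{F^\beta_{p,1}}\lesssim\Big\|\sum_lb_lH_lw_l\Big\|_{L_p(\mathbb R)}\lesssim\|(b_lH_l)\|_{\ell_p}.$$
The last step is Young's inequality, because the $L_p$ norm of $w_l$ over $\{2^{-e-1}<|t|\le2^{-e}\}$ is $O(2^{-|l-e|/p})$ for $e\in\mathbb Z$. This proves (5.5).

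**Step 3: conclusion.** Transfer $u$ to the collar and apply (5.1). By (5.3)–(5.5), we obtain (4.1) for arrays that vanish for $k<k_0$. An arbitrary array reduces to this case by shifting both indices by $k_0$, since $a_{k+k_0}\asymp a_k$ and $b_{l+k_0}\asymp b_l$. Lemma 2 gives $(H_{ji})$. ∎

## 6. Solutions with smooth right-hand side

We now show that the term $\Pi u$ in (3.2) always has boundary values in $\partial X$. The next lemma is a form of partial hypoellipticity. Versions of it go back to [H, LM, S]; see also [CM]. We include a proof of the form we need.

**Lemma 4.** *For $\sigma<0$ and $i\ge0$ there is $L$ such that*
$$\|\gamma_iu\|_{B^{\sigma-i-1/p}_{p,q^*}(\Gamma)}\lesssim\|u\|_{E^\sigma_{p,q}(\Omega)}+\|Au\|_{C^L(\overline\Omega)},\qquad u\in C^\infty(\overline\Omega).$$

*Proof.* Work in a collar chart with a cutoff $\chi(x')$. Choose $L$ with $J:=L-i-2m-1>-\sigma$. The coefficient of $\partial_t^{2m}$ in $A$ has no zeros. Dividing $\partial_t^L$ by $A$ and writing the remainder in divergence form, we obtain for $0\le t\le\varepsilon$
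$$\chi\partial_t^Lu=PAu+\sum_{i'<2m,\ i'+|\nu|\le L}\partial_t^{i'}\partial_{x'}^\nu(c_{i'\nu}u).\tag{6.1}$$
Here $P$ is a differential operator of order at most $L-2m$. All coefficients are smooth and vanish for $x'\notin\operatorname{supp}\chi$.

Let $\Psi(t)=\zeta(t)\,t_+^{L-i-1}/(L-i-1)!$, where $\zeta\in C_0^\infty(-\varepsilon,\varepsilon)$ equals $1$ near $0$. Then $\Psi\in C^{L-i-2}$ and $\Psi^{(L)}=\delta^{(i)}+\psi$ with $\psi\in C_0^\infty(0,\varepsilon)$. Rescaling gives, for $k\ge0$,
$$(-1)^i2^{-ki}\chi\gamma_iu=(-1)^L2^{k-kL}\int\Psi(2^kt)\chi\partial_t^Lu\,dt-2^k\int\psi(2^kt)\chi u\,dt.$$
Insert (6.1), apply $\Delta_k'$, and integrate by parts. No boundary terms arise. The term containing $PAu$ is $O(2^{-kL}\|Au\|_{C^L})$ in $L_p$.

Each of the finitely many other terms is a bounded multiple of $(\Phi_k*v)(\cdot,0)$. Here $v$ is a localized smooth multiple of $\operatorname{Ext}u$, independent of $k$, so $\|v\|_{E^\sigma_{p,q}(\mathbb R^n)}\lesssim\|u\|_{E^\sigma_{p,q}(\Omega)}$. The function $\Phi$ belongs to a fixed finite set of $C^J$ functions whose derivatives up to order $J$ decrease rapidly.

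For $l\ge k+2$ we have $\Phi_k*\Delta_lv=(\tilde\Delta_l\Phi_k)*\Delta_lv$. All moments of the kernel of $\tilde\Delta_l$ vanish, so Taylor's formula gives
$$|\tilde\Delta_l\Phi_k(x)|\lesssim2^{(k-l)J}\,2^{kn}(1+2^k|x|)^{-n-1}.$$
Apply (3.4) to this kernel for $l\ge k+2$, and to $\Phi_k$ for $l\le k+1$. We get
$$2^{k(\sigma-1/p)}\|(\Phi_k*v)(\cdot,0)\|_{L_p}\lesssim\sum_l2^{(k-l)\sigma}\min(1,2^{(k-l)J})\;2^{l\sigma}\|\mathcal M\Delta_lv\|_{L_p(\Sigma_k)}.$$
Since $-J<\sigma<0$, the sequence $2^{e\sigma}\min(1,2^{eJ})$ is summable over $e\in\mathbb Z$. Estimate (3.5) completes the proof. ∎

For smooth $u$ put $\Lambda u=B\Pi u$. Since $A\Pi$ is smoothing, Lemma 4 gives
$$\|\Lambda u\|_{\partial E^\sigma_{p,q}(\Omega)}\lesssim\|u\|_{E^\sigma_{p,q}(\Omega)}\tag{6.2}$$
for $\sigma<0$. For large $\sigma$, (6.2) follows from the ordinary trace theorem.

Using the spaces $H^\sigma$ with $\sigma<0$, extend $\Lambda$ by continuity to $\mathcal S'(\Omega)$. Then (6.2) holds for all $u\in E^\sigma_{p,q}(\Omega)$. Indeed, mollifications of an extension of $u$ are bounded in $E^\sigma_{p,q}(\Omega)$ and converge in some $H^{\sigma'}(\Omega)$, and Fatou's lemma applies. By Lemma 1,
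$$\Lambda:X\to\partial X\quad\text{is bounded for every }X.\tag{6.3}$$

Let $\mathcal Z=\{u\in\mathcal S'(\Omega):Au\in C^\infty(\overline\Omega)\}$. On $\mathcal Z$ define
$$B^0u=B(RAu)+\Lambda u.$$
Then $B^0=B$ on smooth functions, and $B^0$ maps $\mathcal Z\cap X$ into $\partial X$.

**Lemma 5.** *For $g\in\mathcal D'(\Gamma)^m$, the vector $B^0Kg-g$ is smooth. For $u\in\mathcal Z$, we have $u-KB^0u\in C^\infty(\overline\Omega)$.*

*Proof.* The identity $BR(AKg)+\Lambda Kg=g+S_1g$ holds for smooth $g$ and extends by continuity. This proves the first claim.

Let $u\in\mathcal Z\cap H^\sigma(\Omega)$, and choose smooth $\tilde u_k\to u$ in $H^\sigma(\Omega)$. The functions $u_k=RAu+\Pi\tilde u_k$ are smooth and converge to $u$ in $H^\sigma(\Omega)$. Moreover, $Au_k$ converges in $C^\infty(\overline\Omega)$, and $Bu_k\to B^0u$ in $\partial H^\sigma(\Omega)$.

Put $v_k=u_k-KBu_k$. Then
$$(A,B)v_k=(Au_k-AKBu_k,\ -S_1Bu_k)$$
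converges in $C^\infty$. By (E1) and the open mapping theorem, $v_k$ converges in $C^\infty(\overline\Omega)/\mathcal N$. It also converges to $u-KB^0u$ in $H^\sigma(\Omega)$. Since $\mathcal N$ is finite-dimensional, this limit is smooth. ∎

## 7. Proof of Theorem B

### Sufficiency

Assume $W\hookrightarrow X$ and all the conditions $(H_{ji})$. Then $W\hookrightarrow D$. Define
$$\tilde Bu=B^\flat(RAu)+\Lambda u,\qquad u\in D.$$
By Proposition 3, (3.3) and (6.3), $\tilde B:D\to\partial X$ is bounded. It equals $B^0$ on $\mathcal Z\cap X$, and hence equals $B$ on smooth functions. The formula does not depend on the spaces, so these extensions are consistent.

If $(Au,\tilde Bu)$ is smooth, then $u\in\mathcal Z$ and $B^0u$ is smooth. So $u$ is smooth by Lemma 5.

Given $(f,g)\in Y\oplus\partial X$, put
$$u=Rf+K(g-\tilde BRf)\in D.$$
By Lemma 5, $(Au,\tilde Bu)-(f,g)$ is smooth.

Thus $(A,\tilde B)$ is bijective modulo smooth functions. By (E1), its kernel is $\mathcal N$, and $\mathcal C$ is a complement of its range. This proves admissibility and item 1.

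### Necessity

Let $O\subset\Omega$ be a closed ball, and let $W_O$ be the subspace of elements of $W$ supported in $O$. We first show:
$$\text{if }W_O\cap X\text{ has finite codimension in }W_O,\text{ then }W\hookrightarrow X.\tag{7.1}$$
The inclusion of the Banach space $W_O\cap X$ into $W_O$ has range of finite codimension, hence closed range. So $\|w\|_X\lesssim\|w\|_W$ for smooth $w$ supported in $O$. For such $w$, the norms over $\Omega$ and $\mathbb R^n$ are equivalent. Translations and a partition of unity give the same inequality on $\mathbb R^n$ for smooth functions supported in any fixed ball. Mollification and Fatou's lemma remove the smoothness assumption. Applying the result to a cutoff of $\operatorname{Ext}w$, for $w\in W$, proves (7.1).

Now let $(X,Y)$ be admissible. Then $A(D)$ has finite codimension in $Y$. So $\{w\in W_O:Aw\in A(D)\}$ has finite codimension in $W_O$. For such a $w$ there is $u\in X$ with $A(w-u)=0$, and hence $w-u\in C^\infty(\Omega)$. If $\zeta\in C_0^\infty(\Omega)$ equals $1$ near $O$, then
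$$w=\zeta u+\zeta(w-u)\in X.$$
By (7.1), $W\hookrightarrow X$, and so $W\hookrightarrow D$. Boundedness of $B$ on $D$ now gives (5.1). Proposition 3 gives all the conditions $(H_{ji})$.

### The remaining assertions

*Item 2.* Let $q,r<\infty$ and $u\in D$. Choose smooth $f_k\to Au$ in $Y$ and smooth $u_k\to u$ in $X$. By (3.2) and (3.3), the smooth functions $Rf_k+\Pi u_k$ converge to $u$ in $D$.

In general, put $X_0=B^\sigma_{p,p}(\Omega)$ with $\sigma$ very negative. If $r<\infty$, put $Y_0=Y$. If $r=\infty$, put $Y_0=B^{i_0+1/p-2m}_{p,1}(\Omega)$, where $i_0$ is the largest $i$ for which some $T_{ji}\ne0$. In the latter case, the condition $V_0<\infty$ gives $Y\hookrightarrow Y_0$. For the pair $(X_0,Y_0)$, the required embedding holds, each sequence $U_N$ is bounded, and each $V_0$ is finite. So this pair is admissible.

*Item 3.* We have $RAu\in W\subset D(X,Y)$ and $\Pi u\in\mathcal Z$. Also $B^0\Pi u=\tilde Bu-\tilde BRAu\in\partial X$. By Lemma 5 and (3.3), $\Pi u\in X$. Hence $u\in X$.

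*Item 4.* Let $P_{\mathcal C}$ be the bounded projection of $Y\oplus\partial X$ onto $\mathcal C$ along the range. If $\ell$ annihilates the range of (2.2), then $\ell\circ P_{\mathcal C}$ is a continuous extension of $\ell$. These functionals separate the points of $\mathcal C$, so their common kernel is the range.

*Normal systems.* If $B$ is normal and $m_j=\mu$, then $T_{j\mu}$ is a nonzero function. Let $a^*,b^*$ be its sequences (2.1). For any other pair $(j,i)$ we have $a_k\le2^{k(\mu-i)}a_k^*$ and $b_l=2^{l(\mu-i)}b^*_l$. Apply (4.1) for $a^*,b^*$ to the array $2^{l(\mu-i)}x_{kl}$. Since $k\le l$, this gives (4.1) for $a,b$.

*The embedding.* The principal symbol of $B_j$ is not identically zero, so $d_{ji}=m_j-i$ for some $i$. For this pair, diagonal arrays in (4.1) give
$$\|(\alpha(2^k)y_k)\|_{\ell_{q^*}}\lesssim\|(\beta(2^k)y_k)\|_{\ell_{r^*}}.$$
For two Besov spaces this yields $W\hookrightarrow X$. For two $F$-spaces it yields $\alpha\lesssim\beta$, and hence $W\hookrightarrow X$ if $r\le q$. ∎

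From now on we write $B$ for $\tilde B$.

## 8. Proof of Theorem A and endpoint cases

**Proof of Theorem A(a).** Apply Theorem B with $p=q=r=2$ and $\alpha=\varphi\rho^{2m}$. Since $B$ is normal, only one condition remains, with
$$a_k=\varphi(2^k)2^{-k\lambda_*},\qquad b_k=\eta(2^k)2^{-k\lambda_*},\qquad U_N=\max_{k\le N}a_k.$$
Since $V_N$ is nonincreasing, that condition reads
$$\sup_Na_N^2\sum_{l\ge N}b_l^{-2}<\infty.$$
For functions in OR this is equivalent to (1.2). The other assertions are items 1, 2 and 4 of Theorem B.

**Proof of (b).** The substitution $\tau\mapsto\lambda\tau$ in the integral shows that $\varphi_\eta\in\mathrm{OR}$. Condition (1.2) says exactly that $\varphi\lesssim\varphi_\eta$. In particular, $(\varphi_\eta,\eta)$ is admissible.

Suppose that $X=H^{\varphi\rho^{2m}}(\Omega)$ contains every $u\in H^{\varphi_\eta\rho^{2m}}_{A,\eta}(\Omega)$ with $Bu=0$. Every $w\in W_O$ satisfies $Bw=0$, by mollification. So $W\hookrightarrow X$ by (7.1).

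Let $w\in W$. By Lemma 5, $B(w-KBw)$ is smooth. A normal system maps $C^\infty(\overline\Omega)$ onto $C^\infty(\Gamma)^m$, so $B(w-KBw-v)=0$ for some smooth $v$. Hence $KBw\in X\cap\mathcal Z$. By Lemma 5 and (6.3), $Bw\in\partial X$. The closed graph theorem gives (5.1), and Proposition 3 gives (1.2).

**Proof of (c).** Condition (1.2) implies $\varphi\lesssim\eta$. It holds for $\eta=\varphi$ when $\sigma_0(\varphi)>\lambda_*$. This proves the first assertion.

Now let $\sigma_0(\varphi)\le\lambda_*$, and let $(\varphi,\eta)$ be admissible. Put $w_l=b_l^{-2}$ and $v_l=U_l^{-2}$. The sequence $v_l$ is nonincreasing, and $v_{l+1}\asymp v_l$. Admissibility means
$$\sum_{l\ge N}w_l\lesssim v_N.\tag{8.1}$$

We claim that $\inf_lw_l/v_l=0$. Otherwise $\sum_{l\ge N}v_l\lesssim v_N$. By monotonicity there is then $N_0$ with $U_{N+N_0}\ge2U_N$ for all $N$. So the maximum defining $U_{N+N_0}$ is attained at an index greater than $N$, and therefore $a_N\asymp U_N$. It follows that $a_{N+e}\gtrsim2^{e/N_0}a_N$ for $e\geq0$. This gives $\sigma_0(\varphi)>\lambda_*$, a contradiction.

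Choose indices $l_\nu$ with $w_{l_\nu}\le4^{-\nu}v_{l_\nu}$, and put
$$w_l'=w_l+v_l\sum_{\nu\ge1}2^{-\nu-|l-l_\nu|}.$$
Then $w'_{l+1}\asymp w'_l$, the sequence $w'$ satisfies (8.1), and $w'_{l_\nu}\ge2^\nu w_{l_\nu}$. Define $\eta'(t)=2^{l\lambda_*}(w'_l)^{-1/2}$ for $2^l\le t<2^{l+1}$. Then $\eta'\in\mathrm{OR}$ and $(\varphi,\eta')$ is admissible. Moreover, $\eta'\lesssim\eta$ and $\eta/\eta'$ is unbounded. So $H^\eta(\Omega)\subsetneq H^{\eta'}(\Omega)$ by [H, Theorem 2.2.2]. ∎

Finally, we evaluate Theorem B for power and logarithmic smoothness.

**Corollary C.** *Let $B$ be normal and put $\sigma_*=\mu+1/p$.*

**(a)** *The pair $X=E^\sigma_{p,q}(\Omega)$, $Y=\tilde E^\lambda_{p,r}(\Omega)$ is admissible exactly in the following cases:*

- *$\lambda>\sigma_*-2m$ and $W\hookrightarrow X$;*
- *$Y=B^{\sigma_*-2m}_{p,1}(\Omega)$ and $\sigma<\sigma_*$;*
- *$Y=B^{\sigma_*-2m}_{p,1}(\Omega)$, $\sigma=\sigma_*$ and $q^*\ge\max(p,2)$.*

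**(b)** *Let $X=F^\alpha_{p,2}(\Omega)$ and $Y=F^\eta_{p,2}(\Omega)$ be the $L_p$-Sobolev spaces with*
$$\alpha(t)=t^{\sigma_*}\log^x(et),\qquad\eta(t)=t^{\sigma_*-2m}\log^y(et).$$
*The pair is admissible if and only if*
$$y>1-\frac1p\qquad\text{and}\qquad y-x\ge\max\Big(\frac12,\,1-\frac1p\Big).$$

*Proof.* (a) Here $a_k=2^{k(\sigma-\sigma_*)}$ and $b_k=2^{k(\lambda+2m-\sigma_*)}$. If $\lambda+2m<\sigma_*$, then $V_0=\infty$.

Suppose $\lambda+2m>\sigma_*$ and $W\hookrightarrow X$. If $\sigma<\lambda+2m$, then $U_NV_N$ decays geometrically. If $\sigma=\lambda+2m$, the ordinary trace theorem on $X$ gives (5.1). In both cases the criterion holds.

Suppose $\lambda+2m=\sigma_*$. Then $V_0<\infty$ means $r^*=1$, and in that case $V_N=1$. The sequence $U_N$ is bounded exactly when $\sigma<\sigma_*$, or when $\sigma=\sigma_*$ and $\kappa=\infty$. In these cases $B^{\sigma_*}_{p,1}(\Omega)\hookrightarrow X$.

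(b) Here $a_k\asymp(k+1)^x$, $b_k\asymp(k+1)^y$, $q^*=r^*=p$, and $1/\kappa=(1/p-1/2)_+$. Thus $V_0<\infty$ if and only if $y>1/p'$, and then $V_N\asymp(N+1)^{1/p'-y}$.

We always have $U_N\gtrsim(N+1)^{x+1/\kappa}$, with equivalence when $x+1/\kappa>0$. Since $U_N$ is monotone in $x$, the product $U_NV_N$ is bounded if and only if $y-x\ge1/p'+1/\kappa=\max(1/2,1/p')$. ∎

For example, the Dirichlet problem for the Laplacian with right-hand sides in $B^{1/p-2}_{p,1}(\Omega)$ is well posed in the Sobolev space $H^{1/p}_p(\Omega)$ if and only if $p\ge2$.
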